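# Universal R-matrix of the centrally extended $\mathfrak{psl}(2|2)$ Yangian algebra with the secret symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hubbard model and the magnon scattering of planar AdS/CFT share an R-matrix whose symmetry is a Yangian of the centrally extended Lie superalgebra $\mathfrak{psl}(2|2)$. We construct a universal R-matrix for this Yangian. It acts on every non-resonant pair of finite-dimensional simple modules, satisfies the cabling identities and the Yang–Baxter equation, and reduces to Beisert's S-matrix on the fundamental modules. The proof has two steps. First, we prescribe the coproduct on generators of degree zero and one, and obtain from them a twist to the Drinfeld coproduct. Second, we braid the Drinfeld coproduct by an explicit abelian operator on the Zhukovsky curve.

**Contents.** 1. Introduction and main theorem. 2. Drinfeld realization with a matrix Cartan current. 3. Hopf algebra structures of $\widehat{\mathcal Y}$. 4. Universal R-matrix of $\widehat{\mathcal Y}$. A. Relation to Beisert's realization.

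## 1. Introduction and main theorem

Let $\mathfrak g=\mathfrak{psl}(2|2)\oplus\mathbb C^3$ be the universal central extension of $\mathfrak{psl}(2|2)$. Beisert showed that $\mathfrak g$ fixes the two-magnon S-matrix of planar AdS/CFT up to a scalar [B1], and that this S-matrix is equivalent to Shastry's R-matrix of the Hubbard model [B2, S]. Here the coproduct of $\mathfrak g$ is deformed by a central group-like element $U$, and two central charges are constrained to be multiples of $1-U^{\pm2}$ [GH, PST].

The symmetry extends to a Yangian [B3], which has a further *secret symmetry* [MMT]. Current presentations were given in [ST, M], and an RTT presentation in [BL]. An R-matrix can exist only after constraining the center, on which the coproduct is otherwise not cocommutative. However, the constraint destroys the translation automorphism used in the standard constructions of Yangian R-matrices.

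Finding a universal R-matrix for this Yangian is a long-standing problem; see [T, BL]. Its classical limit is known [BS, BI]. The bound-state S-matrices were found by solving invariance equations [ALT1], and some of their blocks were matched with universal R-matrices of subalgebras [ALT2]. A quantum double was constructed for the non-affine analogue [BLH]. To our knowledge, no formula for the whole Yangian was available.

As in the work of Matsumoto [M], which goes back to Levendorskii [L], we specify the coproduct on generators of degree zero and one, and let the higher degrees follow. We use the Dynkin diagram $\otimes$–O–$\otimes$, for which the central extension merely turns the odd Cartan currents into a $2\times2$ matrix. The constraint says that this matrix is a function on the curve $u=y+y^{-1}$.

The Gauss factorization is due to Khoroshkin–Tolstoy [KT]. The recursion for the twist and its reduction to rank one are adapted from [GTW, AGW]. Zhang [Z] extended such twists to shifted Yangians. Our normalization of the abelian factor follows [MO], and our use of separated spectra is close to [H].

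**Main Theorem.** *Let $\hbar\in\mathbb C^\times$. Let $\mathcal Y^\circ\subset\widehat{\mathcal Y}$ be the Yangian and its extension in Definition 2.4.*

1. *$\widehat{\mathcal Y}$ is a Hopf algebra. Its subalgebra $\mathcal Y^\circ$ is generated by $\mathfrak g$, $U^{\pm1}$ and one element of degree one, which have Beisert's coproducts.*
2. *Every finite-dimensional simple $\mathcal Y^\circ$-module extends to an admissible $\widehat{\mathcal Y}$-module (Definition 4.1).*
3. *Let $R$ be the series (3.5), continued to $s=0$, and let $\mathcal R^0$ be given by (4.2). On any two non-resonant admissible modules,*
$$\mathcal R=R_{21}^{-1}\,\mathcal R^0\,R$$
*is a well-defined invertible operator, natural in both modules. It satisfies*
$$\mathcal R\,\Delta(a)=\Delta^{\rm op}(a)\,\mathcal R\quad(a\in\widehat{\mathcal Y}),\qquad \mathcal R_{21}\mathcal R=1 .$$
*On three pairwise non-resonant modules,*
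$$\mathcal R_{V_1\otimes V_2,V_3}=\mathcal R_{13}\mathcal R_{23},\qquad \mathcal R_{V_1,V_2\otimes V_3}=\mathcal R_{13}\mathcal R_{12},\qquad \mathcal R_{12}\mathcal R_{13}\mathcal R_{23}=\mathcal R_{23}\mathcal R_{13}\mathcal R_{12}.$$
4. *On two generic fundamental modules, $\mathcal R$ is Beisert's S-matrix, normalized to fix the product of highest weight vectors.*

As in [GTW], "universal" means one formula in the generators which is summed on modules. We do not determine the scalar dressing factor. We also do not prove that $\mathcal Y^\circ$ is isomorphic to the abstractly presented algebras of [M] or [BL]. We show that it has the same image as Beisert's Yangian on all tensor products of fundamental modules.

Section 2 defines the algebras. Section 3 constructs the twist and the coproduct. Section 4 proves parts 2 and 3. Appendix A makes the comparison with [B3] and proves part 4.

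## 2. Drinfeld realization with a matrix Cartan current

Brackets and tensor products are $\mathbb Z_2$-graded. We write $\{a,b\}=ab+ba$, $a_{(1)}=a\otimes1$, $a_{(2)}=1\otimes a$ and $\square a=a_{(1)}+a_{(2)}$. The symbol $\oint$ extracts the coefficient of $u^{-1}$, and
$$g_b(u)=\frac{u+b\hbar/2}{u-b\hbar/2}.$$

**Definition 2.1.** The algebra $Y^\pm$ has even generators $e^\pm_k$ and odd generators $\xi^\pm_{a,k}$, where $a=1,2$ and $k\ge0$. The relations are
$$[\xi^\pm_{a,k},\xi^\pm_{b,l}]=0,\tag{2.1}$$
$$[e^\pm_{k+1},e^\pm_l]-[e^\pm_k,e^\pm_{l+1}]=\pm\hbar\{e^\pm_k,e^\pm_l\},\tag{2.2}$$
$$[e^\pm_{k+1},\xi^\pm_{a,l}]-[e^\pm_k,\xi^\pm_{a,l+1}]=\mp\tfrac\hbar2\{e^\pm_k,\xi^\pm_{a,l}\},\tag{2.3}$$
$$[e^\pm_k,[e^\pm_l,\xi^\pm_{a,m}]]+[e^\pm_l,[e^\pm_k,\xi^\pm_{a,m}]]=0.\tag{2.4}$$

We extend the generators linearly to *currents* $e^\pm(p)$, $\xi^+(\phi)$ and $\xi^-(\psi)$, with $u^k$ corresponding to the index $k$. Here $p$ is a polynomial, $\phi$ is a row of two polynomials and $\psi$ is a column. We abbreviate $e^\pm=e_0^\pm$ and $\xi_a^\pm=\xi^\pm_{a,0}$.

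Each $t=(M,m)\in\mathfrak{gl}_2[u]\oplus\mathbb C[u]$ defines a derivation of $Y^\pm$ by
$$\partial_t\xi^+(\phi)=\xi^+(\phi M),\qquad \partial_t\xi^-(\psi)=-\xi^-(M\psi),\qquad \partial_te^\pm(p)=\pm e^\pm(mp).\tag{2.5}$$
We have $[\partial_t,\partial_{t'}]=-\partial_{[t,t']}$. We call $t$ *scalar* if $M$ is a polynomial multiple of the identity, and we put $\rho=(1,1)$. The eigenvalue of $\partial_\rho$ is the *height*.

**Definition 2.2.** The algebra $\mathcal Y$ is generated by $Y^+$ and $Y^-$, by commuting even elements $D(t)$ depending linearly on scalar $t$, and by the central coefficients of two series. These are a $2\times2$ matrix $Z(u)=K+O(u^{-1})$ with $\det K=1$, and $z(u)=1+O(u^{-1})$. The relations are $[D(t),a]=\partial_ta$ for $a\in Y^\pm$, and
$$[\xi^+(\phi),\xi^-(\psi)]=\frac1\hbar\oint\phi H\psi,\qquad [e^+(p),e^-(p')]=\frac1\hbar\oint pp'h,\qquad [e^\pm_k,\xi^\mp_{a,l}]=0,\tag{2.6}$$
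where, with logarithms expanded in $u^{-1}$,
$$\begin{aligned}H(u)&=Z(u)\exp D\big(0,\ \log g_{-1}(u-\cdot)\big),\\ h(u)&=z(u)\exp D\big(\log g_{-1}(u-\cdot),\ \log g_2(u-\cdot)\big).\end{aligned}\tag{2.7}$$

Write $H(u)=K+\hbar\sum H_ku^{-k-1}$ and $h(u)=1+\hbar\sum h_ku^{-k-1}$. By (2.7), the entries of $H$ commute with the odd currents, and
$$H_{ab}(u)\,e^\pm(p)=e^\pm\big(g_{-1}(u-\cdot)^{\pm1}p\big)\,H_{ab}(u).\tag{2.8}$$
The series $h(u)$ obeys the same rule, with $g_{-1}$ for the odd currents and $g_2$ for the even ones. We refer to all these rules as (2.8). For diagonal $H$ and $K=1$, we recover the Drinfeld relations of the Yangian of $\mathfrak{sl}(2|2)$.

**Lemma 2.3.** *The algebra $\mathcal Y$ is generated by the coefficients of $Z,z$ and the currents. It is also generated by these coefficients and the Levendorskii generators $e^\pm$, $\xi_a^\pm$ and $D(t)$ with $\deg t\le1$.*

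*Proof.* Commutators with $D(u\rho)$ produce all the currents, and (2.6) produces $H$ and $h$. The coefficient of $u^{-k-1}$ in $\log g_{-1}(u-v)$ has degree exactly $k$ in $v$. Hence the logarithms of $Z^{-1}H$ and $z^{-1}h$ produce every $D(t)$. ∎

We now impose the constraint. Set
$$W=\begin{pmatrix}u&-1\\1&0\end{pmatrix},\qquad W^\circ=W-\frac u2 .$$
Since $W+W^{-1}=u$, we identify $\mathbb C[u][W]$ with $\mathbb C[y^{\pm1}]$, where $u=y+y^{-1}$. A direct computation gives
$$[Z,W]=0\iff Z=Z_{22}+Z_{21}W .\tag{2.9}$$

**Definition 2.4.** Let $\mathcal Y_W$ be the quotient of $\mathcal Y$ by $[Z(u),W(u)]=0$. For $M\in\mathbb C[y^{\pm1}]$ we have $[M,H]=0$, so $\partial_{(M,0)}$ extends to a derivation of $\mathcal Y_W$ killing $D(t),Z,z$. The algebra $\widehat{\mathcal Y}$ is obtained from $\mathcal Y_W$ by adjoining commuting *secret symmetries* $B_k$, $k\geq0$, with $[B_k,a]=\partial_{(u^kW^\circ,0)}a$. The *Yangian* $\mathcal Y^\circ$ is the subalgebra generated by the currents and the entries of $K$.

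Putting $D(u^kW^\circ,0)=B_k$, we extend $D$ linearly to $\mathcal O=\mathbb C[y^{\pm1}]\oplus\mathbb C[u]$. By (2.9), in $\mathc Y_W$ we have $K=\operatorname{diag}(U^{-1},U)$ for an invertible central element $U$.

## 3. Hopf algebra structures of $\widehat{\mathcal Y}$

### 3.1. Coproducts of the Levendorskii generators

Put $\eta_a^+=[e^+,\xi_a^+]$, $\eta_a^-=[\xi_a^-,e^-]$ and $\theta^\pm=[\xi_1^\pm,\eta_2^\pm]$. By (2.1) and (2.4),
$$[\xi_a^\pm,\eta_b^\pm]=\epsilon_{ab}\theta^\pm,\qquad \epsilon_{12}=-\epsilon_{21}=1,\quad \epsilon_{11}=\epsilon_{22}=0,\tag{3.1}$$
and all remaining brackets among $e^\pm,\xi^\pm_a,\eta^\pm_a,\theta^\pm$ of one sign vanish.

Let $\mathfrak t$ consist of the constants $t=(\operatorname{diag}(t_1,t_2),t_0)$, and put $\alpha_a(t)=t_a$, $\beta(t)=t_0$. To the six positive roots we attach
$$r_{\alpha_a}=\xi_a^-\otimes\xi_a^+,\quad r_\beta=e^-\otimes e^+,\quad r_{\alpha_a+\beta}=\eta_a^-\otimes\eta_a^+,\quad r_{\alpha_1+\alpha_2+\beta}=\theta^-\otimes\theta^+ .$$
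Set $r^t=\sum_\gamma\gamma(t)r_\gamma$. Derivations act on tensor products by the Leibniz rule.

**Proposition 3.1.** *The algebra $\widehat{\mathcal Y}$ is a Hopf algebra. For constant scalar $t$,*
$$\begin{gathered}
\Delta\xi_a^+=\xi_a^+\otimes1+\sum_bK_{ab}\otimes\xi_b^+,\qquad \Delta\xi_b^-=1\otimes\xi_b^-+\sum_a\xi_a^-\otimes K_{ab},\\
\Delta e^\pm=\square e^\pm,\qquad\Delta Z=Z_{(1)}Z_{(2)},\qquad \Delta z=z_{(1)}z_{(2)},\\
\Delta D(t)=\square D(t),\qquad \Delta D(ut)=\square D(ut)-\hbar r^t .
\end{gathered}\tag{3.2}$$
*Moreover $\Delta B_k=\square B_k+X_{(u^kW^\circ,0)}(0)$, with $X$ as in Lemma 3.4.*

### 3.2. The Drinfeld coproduct and the twist

The proof needs four lemmas. Let $s$ be a formal variable, and define
$$\begin{aligned}
\Delta_s^D\xi^+(\phi)&=\xi^+_{(1)}\big(\phi(\cdot+s)\big)+\xi^+_{(2)}\big(\phi\,H_{(1)}(\cdot-s)\big),\\
\Delta_s^D\xi^-(\psi)&=\xi^-_{(2)}(\psi)+\xi^-_{(1)}\big(H_{(2)}(\cdot+s)\,\psi(\cdot+s)\big),\\
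\Delta_s^DD(t)&=D_{(1)}\big(t(\cdot+s)\big)+D_{(2)}(t),\qquad \Delta_s^DZ(u)=Z_{(1)}(u-s)Z_{(2)}(u).
\end{aligned}\tag{3.3}$$
The formulas for $e^\pm$ and $z$ are the same, with $h,z$ in place of $H,Z$. In the first two lines $H$ is expanded in $s^{-1}$, and in the last line $Z$ is expanded in $u^{-1}$.

**Lemma 3.2.** *The assignment (3.3), with values in $(\mathcal Y\otimes\mathcal Y)((s^{-1}))$, respects all relations other than (2.4). The relations (2.1)–(2.3) already hold over $\mathcal Y\otimes Y^+$ for the sign $+$, and over $Y^-\otimes\mathcal Y$ for the sign $-$.*

*Proof.* The relations involving $D(t)$ are immediate, and (2.7) gives $\Delta_s^DH(u)=H_{(1)}(u-s)H_{(2)}(u)$, and likewise for $h$.

In (2.1)–(2.3), the terms with both currents in one tensor factor cancel by the same relation in that factor. The other terms cancel by (2.8).

In (2.6), the terms with the currents in different factors cancel by (2.8) and $g_b(u)g_b(-u)=1$. For two odd currents, the remaining terms are $\hbar^{-1}$ times
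$$\oint\phi(u)H_{(1)}(u-s)H_{(2)}(u)\psi(u)+\oint\phi(u+s)H_{(1)}(u)H_{(2)}(u+s)\psi(u+s),$$
expanded in $s^{-1}$. Term by term, these are the residues at $0$ and $s$ of the first integrand. Their sum is $\oint\phi\,\Delta_s^D(H)\,\psi$ by the residue theorem. The case of two even currents is identical. ∎

**Lemma 3.3.** *For $t,t'\in\mathfrak t$, we have in $Y^-\otimes Y^+$*
$$\partial_{ut}r^{t'}-\partial_{ut'}r^t=\hbar[r^t,r^{t'}].\tag{3.4}$$

*Proof.* Both sides are alternating in $(t,t')$. In weight $(-\gamma,\gamma)$ we may therefore assume $\gamma(t)=0$. The claim then follows from
$$\partial_{ut}r_\gamma=\hbar\sum\gamma'(t)[r_{\gamma'},r_{\gamma''}],$$
where the sum is over unordered pairs of roots with $\gamma'+\gamma''=\gamma$. We check this identity.

- If $\gamma$ is simple or is not a root, both sides vanish.
- Let $\gamma=\alpha_a+\beta$. By linearity we may take $\beta(t)=1=-\alpha_a(t)$. Relation (2.3) gives $\partial_{ut}\eta_a^\pm=\mp\frac\hbar2\{e^\pm,\xi_a^\pm\}$. Both sides equal
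$$\tfrac\hbar2\big(\{e^-,\xi_a^-\}\otimes\eta_a^+-\eta_a^-\otimes\{e^+,\xi_a^+\}\big).$$
- Let $\gamma=\alpha_1+\alpha_2+\beta$. By linearity and the symmetry $1\leftrightarrow2$, we may take $(t_1,t_2,t_0)=(0,-1,1)$. Put $N^\pm=\xi_2^\pm\eta_1^\pm-\eta_1^\pm\xi_2^\pm$. The previous case gives $\partial_{ut}\theta^\pm=-\frac\hbar2N^\pm$. By (3.1), both sides equal $-\frac\hbar2(N^-\otimes\theta^++\theta^-\otimes N^+)$. ∎

Put $\partial^s_t=\partial_{t(\cdot+s)}\otimes1+1\otimes\partial_t$. In weight $(-\gamma,\gamma)$ we have $\partial^s_{u\rho}=\partial_{u\rho}-s\gamma(\rho)$, which is invertible on Laurent series in $s^{-1}$ for $\gamma>0$. So the equation $\partial^s_{u\rho}R=-\hbar Rr^\rho$ has a unique solution $R=\sum_{\gamma\ge0}R_\gamma$ with $R_0=1$:
$$R_\gamma(s)=\hbar\,\big(s\gamma(\rho)-\partial_{u\rho}\big)^{-1}\sum_{\gamma'}\gamma'(\rho)\,R_{\gamma-\gamma'}(s)\,r_{\gamma'} .\tag{3.5}$$
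Each step contributes a factor $s^{-1}$, so $R\in1+s^{-1}(Y^-\otimes Y^+)[[s^{-1}]]$.

**Lemma 3.4.** *Put $X_t(s)=R^{-1}\partial_t^sR$. For $t\in\mathfrak t$ we have $X_t=0$ and $X_{ut}=-\hbar r^t$. For $t\in\mathfrak{sl}_2[u]\oplus0$, the series $X_t(s)$ is a polynomial in $s$.*

*Proof.* The first identity holds because $R$ has total weight zero. Put $F=\partial^s_{ut}R+\hbar Rr^t$. Equation (3.4) remains true with $\partial^s$ in place of $\partial$, since the terms in $s$ cancel. It gives $\partial^s_{u\rho}F=-\hbar Fr^\rho$. As $F_0=0$, we get $F=0$.

By the definition of $X$,
$$\partial^s_tX_{t'}-\partial^s_{t'}X_t+[X_t,X_{t'}]=-X_{[t,t']}.\tag{3.6}$$
Hence the $t$ with polynomial $X_t$ form a Lie algebra. The group $GL_2$ acts on $Y^\pm$ through the index $a$. It fixes $r^\rho$, and hence $R$. So this Lie algebra contains $(M,0)$ and $(uM,0)$ for all constant $M$, and these generate $\mathfrak{sl}_2[u]$. ∎

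We use one published result [GTW, Theorem 4.1 and §4.8]. *For the Yangian of $\mathfrak{sl}_2$, with generators $e_k^\pm,h_k$, the solution $R$ of (3.5) with the single root $\beta$ satisfies $\Delta_s^D(e^\pm)R=R\,\square e^\pm$.* Finite-dimensional modules separate the elements of this Yangian, so the identity holds for formal series. The halves of this Yangian are presented by (2.2), so they map to $Y^\pm$.

**Lemma 3.5.** *For $a=e^\pm,\xi_b^\pm$ and $\Delta a$ as in (3.2), we have $\Delta_s^D(a)R=R\,\Delta a$. This holds over $\mathcal Y\otimes Y^+$ for the sign $+$, and over $Y^-\otimes\mathcal Y$ for the sign $-$.*

*Proof.* Take $t=(1,0)$ if $a$ is even and $t=(0,1)$ if $a$ is odd. We first show that $[\Delta a,r^t]=0$. From (2.6) and (2.8), summing over repeated indices,
$$\begin{gathered}
[e^+,\eta_a^-]=-\xi_a^-,\quad [e^-,\eta_a^+]=\xi_a^+,\quad [e^\pm,\theta^\mp]=0,\\
[\xi_a^+,\eta_b^-]=K_{ab}e^-,\qquad [\xi_b^-,\eta_a^+]=K_{ab}e^+,\\
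[\xi_a^+,\theta^-]=K_{ab}\epsilon_{bc}\eta_c^-,\qquad [\xi_b^-,\theta^+]=-\epsilon_{ac}K_{ab}\eta_c^+ .
\end{gathered}$$
In each case the commutator is a sum of pairs of opposite terms:

- for $e^+$ they are $\pm\xi_a^-\otimes\eta_a^+$, and for $e^-$ they are $\pm\eta_a^-\otimes\xi_a^+$;
- for $\xi_a^+$ they are $\pm K_{ab}e^-\otimes\eta_b^+$ and $\pm K_{ab}\epsilon_{bc}\eta_c^-\otimes\theta^+$;
- for $\xi_b^-$ they are $\pm\eta_a^-\otimes K_{ab}e^+$ and $\pm\epsilon_{ac}\theta^-\otimes K_{ab}\eta_c^+$.

Now let $F=\Delta_s^D(a)R-R\,\Delta a$. The derivation $\partial^s_{ut}$ kills $\Delta a$ and $\Delta_s^D(a)$, so Lemma 3.4 gives $\partial^s_{ut}F=-\hbar Fr^t$. Decompose $F=\sum_{n\geq0}F_n$ by the eigenvalues of $1\otimes\partial_t$. On the $n$-th component, $\partial^s_{ut}=\partial_{ut}-ns$. It therefore suffices to prove $F_0=0$. This is the assertion for the recursion (3.5) restricted to the roots vanishing on $t$.

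For even $a$, it is the result quoted above. For odd $a$, the solution of the restricted recursion is $e^\Lambda$, where
$$\Lambda=\hbar\sum_{b,k,l}c_{kl}\,\xi^-_{b,k}\otimes\xi^+_{b,l},\qquad \sum_{k,l} c_{kl}u^kv^l=\frac1{s+u-v}$$
is expanded in $s^{-1}$. Taking the residue in $u$ of $H(u)/(s+u-v)$ gives $K-H(v-s)$. Taking the residue in $v$ of $H(v)/(s+u-v)$ gives $H(u+s)-K$. Hence $[\Lambda,\Delta a]=\Delta_s^D(a)-\Delta a$. The right side commutes with $\Lambda$, so $e^\Lambda\Delta(a)e^{-\Lambda}=\Delta_s^D(a)$. ∎

### 3.3. Proof of Proposition 3.1

• *The algebra $\mathcal Y$.* Put $\Delta_s=R^{-1}\Delta_s^D(\cdot)R$. By Lemma 3.5, $\Delta_s$ kills the relation (2.4) with all indices $k,l,m$ zero. So does $\Delta_s^D$. Scalar derivations generate all the relations (2.4) from this one, because power sums generate the symmetric polynomials. Thus $\Delta_s$ is a homomorphism on $\mathcal Y$.

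It is polynomial in $s$ on the Levendorskii generators, by Lemmas 3.4 and 3.5. It agrees with $\Delta_s^D$ on the central coefficients of $Z,z$. By Lemma 2.3 it is polynomial on all of $\mathcal Y$. Setting $s=0$ gives a homomorphism $\Delta$ satisfying (3.2). It descends to $\mathcal Y_W$, since
$$[Z_{(1)}Z_{(2)},W]=[Z_{(1)},W]Z_{(2)}+Z_{(1)}[Z_{(2)},W].$$

The same argument gives homomorphisms $\Delta_s^+:Y^+\to(\mathcal Y_W\otimes Y^+)[s]$ and $\Delta_s^-:Y^-\to(Y^-\otimes\mathcal Y_W)[s]$. Here polynomiality passes from one mode to the next through
$$\Delta_s^\pm(\partial_{u\rho}a)=\partial^s_{u\rho}\Delta_s^\pm(a)-\hbar[r^\rho,\Delta_s^\pm(a)].$$
We write $\Delta^\pm$ for their values at $s=0$.

• *The secret symmetries.* Let $t=(u^kW^\circ,0)$. Since $W$ commutes with $H$, formula (3.3) gives
$$\begin{aligned}\partial_t^s\,\Delta_s^D(a)&=\Delta_s^D(\partial_ta)&&(a\in Y^-),\\ \partial^s_{t(\cdot-s)}\,\Delta_s^D(a)&=\Delta_s^D(\partial_{t(\cdot-s)}a)&&(a\in Y^+).\end{aligned}$$
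In both lines, the derivation acting on the factor $\mathcal Y_W$ is the unshifted $\partial_t$, so the identities make sense. Conjugate them by $R$. By Lemma 3.4, every term becomes polynomial in $s$. At $s=0$ we obtain
$$\Delta^\pm(\partial_ta)=\partial_t\Delta^\pm(a)+[X_t(0),\Delta^\pm(a)].\tag{3.7}$$
Thus $[\Delta B_k,\Delta a]=\Delta[B_k,a]$ for all currents $a$. This also holds for the coefficients of $Z,z$, and hence on $\mathcal Y_W$ by Lemma 2.3. Finally, $[\Delta B_k,\Delta B_l]=0$ by (3.6).

• *Coassociativity.* The elements $\eta^\pm_a$ have coproducts of the same form as $\xi^\pm_a$, and $\theta^\pm$ are primitive because $\det K=1$. For constant scalar $t$ it follows that
$$r^t_{12}+(\Delta^-\otimes1)r^t=r^t_{23}+(1\otimes\Delta^+)r^t=:\tilde r^{\,t}.$$
Hence $\Delta$ is coassociative on the generators (3.2).

Let $t=(u^kW^\circ,0)$ and $X=X_t(0)$. The failure of coassociativity on $B_k$ is the image of
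$$A=X_{12}+(\Delta^-\otimes1)X-X_{23}-(1\otimes\Delta^+)X\in Y^-\otimes\mathcal Y_W\otimes Y^+.$$
Grade this algebra by the height of the third factor minus that of the first. Both $A$ and $\tilde r^{\,\rho}$ have only components of positive degree.

Take (3.6) at $s=0$ for the pair $(t,u\rho)$. Apply $\Delta^-\otimes1$, use (3.7) for $t$ and for $u\rho$, and add the copy of (3.6) in the factors $1,2$. Do the same with $1\otimes\Delta^+$ and the factors $2,3$, and subtract. The result is $\partial_{u\rho}A=\hbar[\tilde r^{\,\rho},A]$.

So the lowest component of $A$, of degree $n>0$, is killed by $\partial_{u\rho}$. Translate the arguments of the currents by $s$ in the first factor and by $-s$ in the third. This gives a polynomial in $s$ killed by $\partial_{u\rho}-ns$, which must vanish. Hence $A=0$.

• *Counit and antipode.* The counit sends $Z,z$ to $1$ and all other generators to $0$. Starting from $\mathbb C[U^{\pm1}]$, adjoin in turn the coefficients of $Z,z$ in order, the generators of degree zero, the $D(ut)$, and the $B_k$. At each step, every term in the coproduct of a new generator has a factor in the preceding sub-bialgebra. So $\widehat{\mathcal Y}$ is pointed, with group-like elements $U^n$. These are invertible, so an antipode exists [Mo, §§5.2–5.3]. ∎

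## 4. Universal R-matrix of $\widehat{\mathcal Y}$

### 4.1. Admissible modules

Regard $\mathcal O$ as the ring of functions on $\mathcal C=\mathbb C^\times\sqcup\mathbb C$. The function $u$ equals $y+y^{-1}$ on the first component and the coordinate on the second.

**Definition 4.1.** A finite-dimensional $\widehat{\mathcal Y}$-module is *admissible* if there is a nonzero $\chi\in\mathbb C[u]$ such that:

- $D(\chi\mathcal O)=0$;
- $D(\varepsilon)$ is diagonalizable with integer eigenvalues for each idempotent $\varepsilon\in\mathcal O/\chi\mathcal O$.

By (2.5), the currents then vanish on multiples of $\chi$, so $\chi H$ and $\chi h$ are polynomials. A *support* is a finite set $S\subset\mathbb C$ which contains the zeros of $\chi$ and outside which $H(u)$ and $h(u)$ are invertible. Two admissible modules are *non-resonant* if they have supports with $(S_1-S_2)\cap\frac\hbar2\mathbb Z=\emptyset$.

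On an admissible module, $D$ and the currents can be evaluated on functions holomorphic near the points over $S$.

**Proposition 4.2.** *Every finite-dimensional simple $\mathcal Y^\circ$-module $V$ extends to an admissible $\widehat{\mathcal Y}$-module.*

*Proof.* Let $Y^0$ be generated by the coefficients of $H,h$. Then $\mathcal Y^\circ$ is spanned by products of elements of $Y^-,Y^0,Y^+$ in this order. A combination of $h_0$ and $\operatorname{tr}K^{-1}H_0$ implements $\partial_\rho$. So $V$ has a $Y^0$-eigenvector $v$ killed by the positive currents, and $V=Y^-v$.

Let $\pi(a)$ be the coefficient of $v$ in $av$. For $t\in\mathcal O$ we have $\pi\circ\partial_t=0$, since $\partial_t$ kills $Y^0$ and preserves the augmentation ideals of $Y^\pm$. If $av=0$, then $\pi(b\,\partial_ta)=-\pi(\partial_t(b)a)=0$ for all $b$. By simplicity, $\partial_t(a)v=0$. We may therefore define $D(t)av=\partial_t(a)v$, and then define $Z,z$ by (2.7). These series commute with all currents and all $D(t)$, and $[Z,W]=0$.

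Finally, $\tilde h_1=h_1-\frac\hbar2h_0^2$ implements $\partial_{(-u,2u)}$. Its adjoint action on $\operatorname{End}V$ satisfies a polynomial equation, so the currents vanish on the multiples of some $\chi\ne0$. Hence $D(\chi\mathcal O)=0$. The module is spanned by words in negative currents, with arguments each supported at one point of $\mathcal C$, applied to $v$. These are eigenvectors of each $D(\varepsilon)$ with integer eigenvalues. ∎

### 4.2. The triangular and abelian factors

**Proposition 4.3.** *Let $V_1,V_2$ be non-resonant. On $V_1\otimes V_2$, the series $R(s)$ is the expansion of a rational function regular at $s=0$. Its value $R$ is an isomorphism onto an admissible module $V_1\otimes_DV_2$ with support $S_1\cup S_2$. On this module the generators act by (3.3) at $s=0$, and $D(t)$ acts by $\square D(t)$ for all $t\in\mathcal O$. On three pairwise non-resonant modules,*
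$$R_{V_1\otimes_DV_2,V_3}\,R_{12}=R_{V_1,V_2\otimes_DV_3}\,R_{23}.\tag{4.1}$$

*Proof.* Let $E_n\subset\operatorname{End}(V_1\otimes V_2)$ be the image of the part of $Y^-\otimes Y^+$ of heights $(-n,n)$. It vanishes for large $n$. Choose a polynomial $p$ with $p\equiv0\bmod\chi_1$ and $p\equiv1\bmod\chi_2$, and put $t=p\rho$.

By §3.3, $X_t(s)=\Delta_sD(t)-\Delta^D_sD(t)$ is polynomial in $s$ over $\mathcal Y\otimes\mathcal Y$. It acts by an element of $\bigoplus_{n>0}E_n[s]$. The operator $\partial_t^s$ on $E_n$ is polynomial in $s$, and equals $n$ at $s=0$. Solving $\partial_t^sR=RX_t$ by induction on $n$ shows that $R(s)$ is rational and regular at $0$. Its value is unipotent.

The expressions (3.3) are also expansions of rational functions, regular at $0$ because $S_1\cap S_2=\emptyset$. So $R\,\Delta(a)R^{-1}=\Delta_0^D(a)$ for $a\in\mathcal Y_W$. The difference $R\,\Delta(B_k)R^{-1}-\square B_k$ lies in $\bigoplus_{n>0}E_n$ and commutes with $\square D(t)=1\otimes D(\rho)$. It is therefore zero. Admissibility follows, with $\chi=\chi_1\chi_2$.

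The operation $\otimes_D$ is associative by (3.3). Thus both sides of (4.1) are isomorphisms between the same two modules. Their ratio is $1$ plus eigenvectors of $\operatorname{ad}(D_{(3)}(\rho)-D_{(1)}(\rho))$ with positive eigenvalues. On the Drinfeld triple product, $D_{(3)}(\rho)-D_{(1)}(\rho)$ is the action of $D(p\rho)$, where $p\equiv-1,0,1$ modulo $\chi_1,\chi_2,\chi_3$. The ratio commutes with it, and so equals $1$. ∎

By (2.9), we can regard $\mathbf H=(H,h)$ and $\mathbf Z=(Z,z)$ as operator-valued functions on $\mathcal C$. For $c,c'\in\mathcal C$ put
$$G(c,c')=\log g_b\big(u(c)-u(c')\big).$$
Here $b=0$ if both points lie in $\mathbb C^\times$, $b=2$ if both lie in $\mathbb C$, and $b=-1$ otherwise. Then (2.7) reads
$$\mathbf H(c)=\mathbf Z(c)\exp D\big(G(c,\cdot)\big).$$
By admissibility, this exponential does not depend on the branch of $G$. Hence $\mathbf Z$ continues to an invertible holomorphic function over the complement of $S+\{0,\pm\hbar/2,\pm\hbar\}$. Its values lie in the commutative algebra generated by the central coefficients of $Z,z$, and we take its logarithms in that algebra.

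For non-resonant modules we define
$$\mathcal R^0=\exp\Big(D_{(1)}\big(\log\mathbf Z_{(2)}\big)-D_{(2)}\big(\log\mathbf Z_{(1)}\big)+(D\otimes D)(G)\Big).\tag{4.2}$$
All three functions are holomorphic near the points where they are evaluated. A change of branch adds to the exponent $2\pi i$ times a diagonalizable operator with integer eigenvalues, which commutes with the exponent. So $\mathcal R^0$ is well defined.

**Proposition 4.4.** *The operator $\mathcal R^0$ is natural and intertwines the Drinfeld action with its opposite. It satisfies $\mathcal R^0_{21}\mathcal R^0=1$ and the cabling identities for $\otimes_D$.*

*Proof.* We have $G(c,c')=-G(c',c)$ modulo $2\pi i$. By (2.5), conjugation by $\mathcal R^0$ therefore multiplies the argument of a current of sign $\pm$ by $\mathbf H_{(2)}^{\pm1}$ in the first factor, and by $\mathbf H_{(1)}^{\mp1}$ in the second. For example,
$$\xi^+_{(1)}(\phi)+\xi^+_{(2)}(\phi H_{(1)})\longmapsto\xi^+_{(1)}(\phi H_{(2)})+\xi^+_{(2)}(\phi),$$
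$$\xi^-_{(2)}(\psi)+\xi^-_{(1)}(H_{(2)}\psi)\longmapsto\xi^-_{(2)}(H_{(1)}\psi)+\xi^-_{(1)}(\psi).$$
These are the opposite coproducts, and $e^\pm$ behave in the same way. The elements $\square D(t)$, $z_{(1)}z_{(2)}$ and $Z_{(1)}Z_{(2)}$ commute with $\mathcal R^0$ and are symmetric in the two factors. For $Z$, the symmetry is a consequence of the constraint (2.9).

The exponent in (4.2) is antisymmetric. It is bilinear in the pairs $(D,\log\mathbf Z)$, which are additive under $\otimes_D$. This gives unitarity and the cabling identities. Module maps commute with every ingredient of (4.2), which gives naturality. ∎

**Proof of the Main Theorem, parts 2 and 3.** Part 2 is Proposition 4.2.

Let $P$ be the graded flip. Then $P\mathcal R=R_{V_2,V_1}^{-1}(P\mathcal R^0)R_{V_1,V_2}$ is a composition of natural isomorphisms
$$V_1\otimes V_2\to V_1\otimes_DV_2\to V_2\otimes_DV_1\to V_2\otimes V_1 .$$
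This proves the intertwining property, and unitarity follows from that of $\mathcal R^0$.

By (4.1), each ordered triple product has a single isomorphism to its Drinfeld version, computable with either bracketing. By naturality of $R$, these isomorphisms carry each braiding $P\mathcal R$ in a cabling identity to the corresponding $P\mathcal R^0$. So the cabling identities follow from Proposition 4.4. Applying naturality of $\mathcal R_{V_1\otimes V_2,V_3}$ to the morphism $P\mathcal R_{12}$ gives the Yang–Baxter equation. ∎

## Appendix A. Relation to Beisert's realization

**Degree zero.** In $\mathcal Y^\circ$, write $K=\operatorname{diag}(K_1,K_2)=\operatorname{diag}(U^{-1},U)$ and $\tilde\xi_a^-=K_a^{-1}\xi_a^-$. The elements $\xi_1^+,e^+,\xi_2^+$ and $\tilde\xi_1^-,e^-,\tilde\xi_2^-$ satisfy the Chevalley–Serre relations of $\mathfrak{sl}(2|2)$ for the diagram $\otimes$–O–$\otimes$, with two exceptions. By (2.9),
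$$[\xi_2^+,\tilde\xi_1^-]=\hbar^{-1}(1-U^2),\qquad [\xi_1^+,\tilde\xi_2^-]=\hbar^{-1}(1-U^{-2}).$$
These are the relations of $\mathfrak g$ with the constraints of [GH, PST]. In the matrix notation of [M], the positive generators are $E_{13},E_{34},E_{42}$ up to signs.

Formula (3.2) becomes $\Delta J=J\otimes1+U^{[J]}\otimes J$, where $[\xi_2^+]=[\tilde\xi_1^-]=1$, $[\xi_1^+]=[\tilde\xi_2^-]=-1$ and $[e^\pm]=0$. This is the coproduct of [B3].

**Degree one.** The element $\tilde h_1$ equals $D(-u,2u)$ plus a primitive central element. Put $\tilde\eta_a^-=K_a^{-1}\eta_a^-$ and
$$\hat h=\tilde h_1+\frac\hbar2\Big(2e^-e^++\sum_a(\tilde\eta_a^-\eta_a^+-\tilde\xi_a^-\xi_a^+)\Big).$$
Then (3.2) gives $\Delta\hat h=\square\hat h-\frac\hbar2(\omega-\omega')$, where
$$\begin{aligned}\omega&=2e^-\otimes e^++\sum_a\big(K_a\tilde\eta_a^-\otimes\eta_a^+-K_a\tilde\xi_a^-\otimes\xi_a^+\big),\\ \omega'&=2e^+\otimes e^--\sum_a\big(K_a^{-1}\eta_a^+\otimes\tilde\eta_a^--K_a^{-1}\xi_a^+\otimes\tilde\xi_a^-\big).\end{aligned}$$
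This is Drinfeld's expression $\frac\hbar2[h_0\otimes1,\Omega]$ in the Casimir tensor $\Omega$, with $U^{[J]}$ inserted opposite each second factor $J$. It is Beisert's coproduct of the degree-one partner of $h_0$.

Commutators with $\tilde h_1$ produce all the currents. So $\mathfrak g$, $U^{\pm1}$ and $\hat h$ generate $\mathcal Y^\circ$. Together with Proposition 3.1, this proves part 1 of the Main Theorem.

**Fundamental modules.** Choose parameters with
$$x^\pm+\frac1{x^\pm}=w\pm\frac\hbar2,\qquad U^2=\frac{x^+}{x^-}.$$
Take a basis $v_0,v_1,v_2,v_3$ with $v_1,v_2$ odd. Put $Z=U^{-1}(W-x^+)(W-x^-)^{-1}$ and $z=1$. Let $-D(f,m)$ have the eigenvalues
$$0,\qquad f(x^-),\qquad f(x^-)+m(w),\qquad f(x^-)+m(w)+f(1/x^+).$$
With $\kappa_c=(1,1/c)^T$ and $\lambda_c=(1,-1/c)$, the nonzero actions of the currents are
$$\begin{aligned}
\xi^-(\psi)v_0&=\lambda_{x^-}\psi(w-\tfrac\hbar2)\,v_1,&\xi^+(\phi)v_1&=\frac{x^--x^+}{\hbar U}\,\phi(w-\tfrac\hbar2)\kappa_{x^-}\,v_0,\\
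e^-(p)v_1&=p(w)\,v_2,&e^+(p)v_2&=p(w)\,v_1,\\
\xi^-(\psi)v_2&=\lambda_{1/x^+}\psi(w+\tfrac\hbar2)\,v_3,&\xi^+(\phi)v_3&=\frac{1/x^+-1/x^-}{\hbar U}\,\phi(w+\tfrac\hbar2)\kappa_{1/x^+}\,v_2 .
\end{aligned}$$

By (2.7), $H=Z$ on $v_0,v_1$, and $H=U^{-1}(W-1/x^-)(W-1/x^+)^{-1}$ on $v_2,v_3$. The eigenvalues of $h(u)$ are
$$1,\qquad \frac{u-w+\hbar}{u-w},\qquad \frac{u-w-\hbar}{u-w},\qquad 1 .$$
The relations (2.6) follow from $\operatorname{Res}_{u=c+1/c}(W-c)^{-1}=\kappa_c\lambda_c$. The relations with $D$ hold because $\kappa_c$ and $\lambda_c$ are eigenvectors of $W(c+1/c)$ with eigenvalue $c$. The relations (2.1)–(2.4) are immediate. This module is admissible, with support in $w+\frac\hbar2\mathbb Z$.

The operator $\operatorname{tr}K^{-1}H_0$ equals $-1$ on $v_0,v_1$ and $1$ on $v_2,v_3$. Substituting into the definition of $\hat h$ gives $\hat h=w\,h_0$. So this is Beisert's fundamental evaluation module, with $\hbar=i/g$ for his coupling $g$.

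Beisert's Yangian is also generated by $\mathfrak g$, $U^{\pm1}$ and $\hat h$. Hence it has the same image as $\mathcal Y^\circ$ on every tensor product of fundamental modules. In particular, the Main Theorem applies to all simple subquotients of these products, such as the bound-state modules.

On two generic fundamental modules, an intertwiner of $\Delta$ and $\Delta^{\rm op}$ for $\mathfrak g$ is unique up to a scalar [B1, B2]. Our $\mathcal R$ is such an intertwiner and fixes $v_0\otimes v_0$. This proves part 4. ∎

As an illustration, $R$ and $R_{21}$ fix $v_1\otimes v_1$, and (4.2) gives the familiar amplitude
$$\mathcal R\,(v_1\otimes v_1)=\frac{U_2}{U_1}\,\frac{x_1^+-x_2^-}{x_1^--x_2^+}\;v_1\otimes v_1 .$$
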